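\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathbb L}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ad{\mathrm{ad}\,}

\begin{document}

\title{Evaluation Maps of Finite-Dimensional Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rationalized evaluation map of a simply connected finite complex
factors through a product of odd-dimensional spheres. The
$2N$-conjecture predicts that, for a complex of dimension $N$, these
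spheres have dimension less than $2N$. We show that dimension alone
imposes no bound at all. Let $Y$ be a simply connected finite complex of
dimension $N$, and let $q>N+4$ be odd. Then \emph{every} class of
infinite order in $\pi_q(Y)$ becomes a non-zero rational Gottlieb
element once suitable cells of dimension at most $N+4$ are attached to
$Y$. In particular, \emph{simply connected complexes of dimension six
have rational Gottlieb elements of arbitrarily high degree}. Six is
optimal: we prove the conjectured bound for all simply connected
complexes of smaller dimension. Our construction uses infinitely many
cells, and the conjecture for finite complexes remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a based space $X$, let $\omega\colon \map(X,X;1)\to X$ be the map
that evaluates, at the basepoint, a self-map homotopic to the identity.
Its image in $\pi_q(X)$ is the \emph{Gottlieb group} $G_q(X)$. A class
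$\alpha$ lies in this group exactly when $\alpha$ and the identity are
the two restrictions of a map $S^q\times X\to X$. The connecting map of
any fibration with fibre $X$ factors through $\omega$, so the Gottlieb
groups contain the obstructions to sections of such fibrations over
spheres \cite{Go68,Go69}.

Suppose that $X$ is simply connected, with rationalization $X_\Q$.
F\'elix and Halperin proved that if $X$ has finite
Lusternik--Schnirelmann category, then $G_*(X_\Q)$ is concentrated in
odd degrees and its total rank is at most the category
(\cite{FH}, \cite[\S 28]{FHT}). For a finite complex, F\'elix and Lupton
showed that these groups control the map $\omega$ itself: rationally it
factors through a product of spheres, one for each element of a basis of
$G_*(X_\Q)$ \cite{FL}. These results determine the parity of the spheres
and limit their number, but say nothing about how large their dimensions
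can be. For $N$ even, the Whitehead square in $\pi_{2N-1}(S^N)$ is a
rational Gottlieb element, and this is expected to be the extreme case.

\begin{conjecture}[{\cite[p.~518]{FHT}}]\label{conj}
If $X$ is a simply connected finite complex of dimension $N$, then
$G_q(X_\Q)=0$ for $q\geq 2N$.
\end{conjecture}

The conjecture holds for elliptic spaces, whose rational homotopy
vanishes altogether in this range \cite{FrH}. Lupton and Smith proved it
for Gottlieb elements whose differential in the Sullivan model is a
monomial \cite{LS}. On the algebraic side, Blumer has bounded the degrees
of central elements in a finitely generated Koszul Lie algebra in terms
of its cohomological dimension \cite{Bl}.

The restrictions on parity and rank hold for every finite-dimensional
complex. One might expect the degrees, too, to be governed by the
dimension. Indeed, the obvious first step in making a class
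$\alpha\in\pi_q(Y)$ into a Gottlieb element is to glue a copy of
$S^q\times Y$ to $Y$, and this uses cells of dimension greater than $q$.
Our main result says that such cells are never needed.

\begin{theorem}\label{thm:main}
Let $Y$ be a simply connected finite complex of dimension $N\geq2$, let
$q>N+4$ be odd, and let $\alpha\in\pi_q(Y)$ have infinite order. There is
a complex $X$, obtained from $Y$ by attaching countably many cells of
dimensions between $2$ and $N+4$, such that $\alpha$ is a non-zero
element of $G_q(X_\Q)$. More precisely, there is a fibration
$$X_\Q\longrightarrow E\longrightarrow K(\Q,q+1)$$
whose connecting map $S^q_\Q=K(\Q,q)\to X_\Q$ is essential and
represents $\alpha$.
\end{theorem}

The theorem of F\'elix and Halperin shows that $q$ must be odd here.
Apart from that, nothing is required of $\alpha$, and the dimension of
$X$ does not depend on $q$. The case $Y=S^2\vee S^2$ gives the following.

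\begin{corollary}\label{cor:six}
For every odd $q\geq3$, there is a simply connected countable complex $X$
of dimension at most $6$ with $G_q(X_\Q)\neq0$. There is also a simply
connected complex of dimension at most $7$ whose integral Gottlieb group
$G_q$ contains $\Q$.
\end{corollary}

Gottlieb elements are central in the homotopy Lie algebra. So that Lie
algebra can have central elements of arbitrarily high degree for spaces
of dimension six, and hence of category at most three. In smaller
dimensions the behaviour is the opposite, however many cells are allowed.

\begin{theorem}\label{thm:five}
Let $X$ be a simply connected complex of dimension $N$, not necessarily
finite. Suppose that its minimal Quillen model has the form
$\LL(W_0\oplus W_1)$, with $dW_0=0$ and $dW_1\subseteq\LL(W_0)$. This is
always the case if $N\leq5$. Then $G_q(X_\Q)=0$ for $q\geq 2N$.
\end{theorem}

Together, these results settle the question for finite-dimensional
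complexes. The degrees of rational Gottlieb elements of simply connected
$N$-dimensional complexes are less than $2N$ if $N\leq5$, and are
unbounded if $N\geq6$.

We stress that Theorem~\ref{thm:main} does not refute
Conjecture~\ref{conj}, since $X$ has infinitely many cells. It does show
that a proof must use the finiteness of the Betti numbers in an essential
way. In terms of finite complexes, it says that the process of making a
class into a Gottlieb element can be continued forever in a fixed
dimension without killing the class.

\begin{corollary}\label{cor:finite}
Let $Y$ and $\alpha$ be as in Theorem~\ref{thm:main}. There are simply
connected finite complexes $Y=Y_0\subseteq Y_1\subseteq\cdots$ of
dimension at most $N+4$ such that, for every $i$, the class $\alpha$ has
infinite order in $\pi_q(Y_i)$, and $\alpha$ and the inclusion extend to
a map $S^q\times Y_i\to (Y_{i+1})_\Q$.
\end{corollary}

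The proof of Theorem~\ref{thm:main} occupies three sections. In
Section~\ref{sec:Lie} we detect $\alpha$ by a central element $z$ in a
Lie algebra of infinite triangular matrices. Although $z$ has high
degree, the homology of this Lie algebra lies on a diagonal. In
Section~\ref{sec:periodic} we invert the Euler class of the central
extension defined by $z$, which gives a periodic commutative algebra. We
then kill all of its cohomology outside a short range of degrees in each
period. The diagonal property supplies a grading in which the classes
being killed move steadily away from the unit, so that the unit survives.
In Section~\ref{sec:evaluation} we read off a space and a fibration from
the resulting algebra. Theorem~\ref{thm:five} is proved in
Section~\ref{sec:low}, and Section~\ref{sec:problems} lists some
questions.

Here are our conventions. Vector spaces are rational unless we say
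otherwise, and the Koszul sign rule is in force. We write $\land V$ for
the free graded commutative algebra on $V$, $\LL(V)$ for the free graded
Lie algebra, and $s$ for suspension. Since our spaces are not of finite
type, we use Lie models. By Quillen's theorem \cite{Q}, simply connected
rational spaces and positively graded DG Lie algebras have equivalent
homotopy theories, with no finiteness assumption. Short exact sequences
of DG Lie algebras give fibration sequences, and the homology of a model
of $X$ is $\pi_*(\Omega X)\otimes\Q$. Every such DG Lie algebra has a
minimal model $\LL(W)$, with decomposable differential, and then
$sW\cong\widetilde H_*(X;\Q)$. If a DG Lie algebra $F$ is free as a graded
Lie algebra, the generating space of its minimal model is $H(F/[F,F])$.
These constructions respect additional gradings. See \cite{BL} and
\cite[\S\S21--22]{FHT}.

\section{A Lie Algebra with Diagonal Homology}\label{sec:Lie}

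Until the end of Section~\ref{sec:evaluation}, we fix $Y$, $N$, $q$ and
$\alpha$ as in Theorem~\ref{thm:main}, and put
$$k=\lfloor N/2\rfloor+2,\qquad m=q-1,\qquad p=q+1=2r .$$
Thus $m$ is even, $6\leq 2k\leq N+4$, $2k\leq m$, and $r>k$.

Choose disjoint sets $I_0,\dots,I_m$, where $I_0$ and $I_m$ have one
element and the others are countably infinite. The elements of $I_i$ are
said to have \emph{level} $i$. Let $\fa$ be the associative algebra,
without unit, spanned by the matrix units $E_{ab}$ for which the level of
$a$ is less than that of $b$. The degree of $E_{ab}$ is the difference of
the two levels. Let $L$ be $\fa$ with the graded commutator as bracket,
and let $z$ be the unique matrix unit of degree $m$. We have
$z\fa=\fa z=0$, so $z$ is central in $L$.

Let $C(L)=(\land sL,\partial)$ be the Chevalley--Eilenberg chain
coalgebra. Write $C_{n,j}$ for the span of the monomials of degree $n$
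and length $j$. Their \emph{weight} $n-j$ is preserved by $\partial$. We
will show that the homology of $C(L)$ lies on the line $n=2j$. For
ordinary Lie algebras of block triangular matrices, the corresponding
statement follows from Kostant's theorem \cite{Ko} by letting the blocks
grow. Since $L$ has odd elements, we give a direct proof. It begins with
the case of three blocks, which leads to a familiar Koszul complex
(cf.~\cite{SSW}).

Let $V$ be a vector space in degree zero with a countably infinite
orthonormal basis. For graded vector spaces $A$ and $B$, let
$$J=(A\otimes V)\oplus(V\otimes B)\oplus(A\otimes B)$$
be the graded Lie algebra whose only non-zero brackets are determined by
$[a\otimes v,v'\otimes b]=\langle v,v'\rangle\,a\otimes b$. A homogeneous
endomorphism of $A$ or $B$ acts on $J$ as a derivation, and therefore
acts on $C(J)$. Let $\kappa$ be the grading of $C(J)$ by the number of
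factors from $A\otimes B$. The differential raises $\kappa$ by one.

\begin{lemma}\label{lem:three}
There is an operator $h$ on $C(J)$ that lowers $\kappa$ by one, commutes
in the graded sense with the actions of $\End(A)$ and $\End(B)$, and
satisfies $\partial h+h\partial=1$ wherever $\kappa>0$.
\end{lemma}

\begin{proof}
Expanding the symmetric powers, we may write
$$C(J)=\bigoplus_{u,v\geq0}\big(K_{u,v}\otimes A^{\otimes u}\otimes
B^{\otimes v}\big)_{S_u\times S_v}.$$
Here $K_{u,v}$ is a complex of $S_u\times S_v$-modules, graded by
$\kappa$ and independent of $A$ and $B$, and $\partial$ acts on this
factor alone. We claim that $K_{u,v}$ is exact where $\kappa>0$. By
Maschke's theorem it then has an equivariant contracting homotopy in that
range, and this induces $h$.

To prove the claim, take $A$ and $B$ in degree one, of dimensions $u$ and
$v$. Up to a shift, $K_{u,v}$ is the summand of $C(J)$ in which each
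basis vector of $A$ and of $B$ occurs once. Homology commutes with direct
limits, so we may replace $V$ by the span of a finite set of at least
$uv$ basis vectors. Then $C(J)$ is dual to the Koszul complex of the $uv$
quadrics
$$f_{ab}=\sum_c x_{ac}\,y_{cb}\in\Q[x_{ac},y_{cb}],$$
and $\kappa$ is the Koszul degree. Choose distinct indices $c(a,b)$, and
set all variables to zero except the $x_{a,c(a,b)}$ and $y_{c(a,b),b}$.
The quadrics become monomials in disjoint sets of variables. Hence the
$f_{ab}$ generate an ideal of height $uv$ and form a regular sequence,
which proves the claim.
\end{proof}

\begin{proposition}\label{prop:diagonal}
The homology of $C(L)$ vanishes in degree $n$ and length $j$ unless
$n=2j$.
\end{proposition}

\begin{proof}
For $0<i<m$, let $\kappa_i$ count the factors $sE_{ab}$ of a monomial for
which $a$ has level less than $i$ and $b$ has level greater than $i$.
Then $n-2j=\sum_i\kappa_i$.

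Fix $i$. Let $A$, $V$ and $B$ have as bases the indices of level less
than $i$, equal to $i$, and greater than $i$, graded by the distance of
the level from $i$. The $E_{ab}$ with $a$ of level at most $i$ and $b$ of
level at least $i$ span an ideal isomorphic to $J$. The other matrix
units span a complementary subalgebra $L'$, which acts on $J$ through
endomorphisms of $A$ and of $B$. Thus $C(L)=C(L')\otimes C(J)$. Its
differential is the sum of $1\otimes\partial_J$ and the
Chevalley--Eilenberg differential of $L'$ with coefficients in $C(J)$. By
Lemma~\ref{lem:three}, the second summand anticommutes with
$h_i=1\otimes h$. Therefore
$$\pi_i=1-\partial h_i-h_i\partial
=1\otimes(1-\partial_Jh-h\partial_J)$$
is a chain map, homotopic to the identity, that preserves $\kappa_i$ and
vanishes where $\kappa_i>0$. It preserves $\kappa_{i'}$ for $i'\neq i$ as
well, because on $C(J)$ that grading is given by the action of a
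projection of $A$ or of $B$. The composite $\pi_1\cdots\pi_{m-1}$
consequently vanishes where $n>2j$, and it induces the identity in
homology.
\end{proof}

Write $H_j(L)$ for the homology in length $j$. There are no boundaries in
$C_{2j,j}=\land^jsL_1$, so $H_j(L)$ is the space of cycles there. These
cycles form a subcoalgebra of $C(L)$, whose inclusion is a
quasi-isomorphism by Proposition~\ref{prop:diagonal}. Applying Quillen's
cobar construction, we obtain a surjective quasi-isomorphism
$$\rho\colon M=\LL\Big(\bigoplus_{j\geq1}s^{-1}H_j(L)\Big)
\longrightarrow L.$$
The differential of $M$ is quadratic and is given by the coproduct. The
map $\rho$ is the identity on $s^{-1}H_1(L)=L_1$ and is zero on the other
generators. The generators $s^{-1}H_j(L)$ have degree $2j-1$, and we give
them the \emph{lower degree} $j-1$. Let $M(j)\subseteq M$ be the DG Lie
subalgebra on the generators coming from $H_1(L),\dots,H_j(L)$.

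The next lemma is of a well-known kind; compare \cite{FT}. We use it both
here and in Section~\ref{sec:low}.

\begin{lemma}\label{lem:kernel}
Let $F=\LL(W_0\oplus\cdots\oplus W_b)$ be a DG Lie algebra with a lower
grading, shown by the subscripts, that the differential reduces by one.
Let $\fk$ be the kernel of a surjection from $F$ to a Lie algebra $\fg$
concentrated in lower degree zero. If $H(\fk)$ vanishes in lower degrees
less than $b$, then it is a free Lie algebra on generators of lower degree
$b$. If moreover $b=1$, its part $K$ of lower degree one fits into an
exact sequence of $U\fg$-modules
$$0\to K\to U\fg\otimes W_1\to U\fg\otimes W_0\to U\fg\to\Q\to0.$$
\end{lemma}

\begin{proof}
As a subalgebra of a free graded Lie algebra, $\fk$ is free. Shapiro's
lemma identifies $\fk/[\fk,\fk]$ with the kernel of
$U\fg\otimes(W_0\oplus\cdots\oplus W_b)\to U\fg$. So the minimal model of
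$\fk$ has generators only in lower degrees at most $b$. A generator of
least lower degree is a cycle that does not bound. By hypothesis, then,
all generators have lower degree $b$, and the differential of the minimal
model is zero. When $b=1$, this says that the homology of
$\fk/[\fk,\fk]$ is $K$, which is the stated exact sequence.
\end{proof}

Let $\LL_Y$ be the minimal Quillen model of $Y$. It is finitely generated,
in degrees at most $N-1$. We represent $\alpha$ by a cycle of degree $m$
in $\LL_Y$, denoted by the same letter.

\begin{proposition}\label{prop:detect}
There is a DG Lie algebra map $\psi\colon\LL_Y\to M(k-1)$ such that
$\psi(\alpha)$ is homologous in $M(k-1)$ to every element $\zeta\in M(1)$
of degree $m$ with $\rho(\zeta)=z$.
\end{proposition}

\begin{proof}
We first map $\LL_Y$ to $L$. The enveloping algebra $U$ of $\LL_Y$ is a
tensor algebra, and $[\alpha]\neq0$ in $H(U)=UH(\LL_Y)$. Consider the
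finite-dimensional DG module $U'=U/(U_{>m}+dU_{m+1})$. As a complex,
$U'=Q\oplus Q'$, where $Q=H_{\leq m}(U)$ has zero differential and $Q'$
is contractible. The DG algebra maps
$$\End(U')\longleftarrow\End(Q)\times\End(Q')\longrightarrow\End(Q)$$
are quasi-isomorphisms. Since $U$ is cofibrant, there is a DG algebra map
$U\to\End(Q)$ that induces the usual action of $H(U)$ on $Q$. Divide $Q$
by a complement of $[\alpha]$ in $Q_m$, and index a basis of each $Q_i$
by a finite subset of $I_{m-i}$, using $1$ and $[\alpha]$ in the extreme
degrees. Elements of positive degree in $U$ now act through $\fa$. This
gives a DG Lie algebra map $\LL_Y\to L$ with $\alpha\mapsto z$.

Lift this map through $\rho$ to $\psi\colon\LL_Y\to M$. The generators of
$M$ outside $M(k-2)$ have degree at least $2k-3\geq N$, so $\psi$ takes
values in $M(k-2)$. The cycle $\psi(\alpha)-\zeta$ lies in the kernel
$\fk$ of $M(k-2)\to L$. Now $M(k-2)$ agrees with $M$ in lower degrees up
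to $b=k-3$, so Lemma~\ref{lem:kernel} applies. It shows that $H(\fk)$ is
generated by classes of lower degree $k-3$. These bound elements of $M$
of lower degree $k-2$, and all such elements lie in $M(k-1)$. Hence
$H(\fk)\to H(M(k-1))$ is zero.
\end{proof}

\section{Periodic Algebras with a Gap in Cohomology}\label{sec:periodic}

We wish to attach cells to the cochain algebra of $L$, and afterwards to
dualize. Since $L$ is not of finite type, we must keep track of which maps
are transposes.

By a \emph{dual space} we mean the linear dual $V^\vee$ of a specified
vector space $V$ of at most countable dimension. Let $\cS$ be the
following category. Its objects are countable direct sums of dual spaces.
A morphism is a linear map that sends each summand into a finite sum of
summands by the transpose of a linear map. We define
$$\Big(\bigoplus_iV_i^\vee\Big)\otimes\Big(\bigoplus_jW_j^\vee\Big)
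=\bigoplus_{i,j}(V_i\otimes W_j)^\vee .$$
This makes $\cS$ a $\Q$-linear symmetric monoidal category. Symmetric and
exterior powers of a dual space are again dual spaces. \emph{In this
section all tensor products, algebras and maps are taken in $\cS$.} The
cohomology of a complex means that of the underlying vector spaces.

Our objects will be graded by the group
$$\Gamma=\Z^2/\Z\cdot(p,2),$$
whose elements we call \emph{bidegrees}. Signs are determined by the
parity of the first coordinate, which is well defined because $p$ is
even. Differentials have bidegree $(1,1)$. Every bidegree has a unique
\emph{reduced form} $(n,j)$ with $2\leq n\leq p+1$. Its \emph{height} is
$rj-n$; this defines a homomorphism $\Gamma\to\Z$. A graded object is
\emph{locally finite} if each homogeneous component is a finite sum of dual
spaces, and so is itself a dual space.

A \emph{contraction} of a complex $P$ onto a complex $H$ consists of
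chain maps $f\colon P\to H$ and $g\colon H\to P$ and a homotopy $h$, with
$$fg=1,\qquad gf-1=dh+hd,\qquad fh=0,\quad hg=0,\quad h^2=0.$$
A locally finite complex is componentwise the dual of a complex of vector
spaces, so it contracts onto its cohomology. We also use the perturbation
lemma (see \cite{Cr}). Suppose that $d+\delta$ is another differential on
$P$, and that each summand of $P$ is killed by a power of $h\delta$. Then
$(P,d+\delta)$ contracts onto $H$, equipped with a new differential, and
the new inclusion is $\sum_{i\geq0}(h\delta)^ig$. The sums in the usual
formulas are finite on each summand, so they define morphisms of $\cS$.

Our starting point is the commutative algebra
$$P_0=\bigoplus_{n,j}C_{n,j}^\vee,\qquad d=\partial^\vee+\theta.$$
Here $C_{n,j}^\vee$ has bidegree $(n,j)$, the product is the transpose of
the coproduct, and $\theta$ is the transpose of multiplication by $sz$.
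Since $sz$ is primitive and of odd degree, $\theta$ is a derivation with
$\theta^2=0$. Since $z$ is central, $\theta$ anticommutes with
$\partial^\vee$. Its bidegree is $(-m-1,-1)$, which equals $(1,1)$ in
$\Gamma$. Thus $P_0$ is a commutative DG algebra. One may think of it as
the cochain algebra of $L/\Q z$ with the Euler class set equal to $1$.

\begin{lemma}\label{lem:contract}
Let $P=P_0\otimes\land V_1\otimes\land V_2\otimes\cdots$ be a commutative
DG algebra extension of $P_0$, with finitely or infinitely many factors,
such that $dV_i\subseteq P_0\otimes\land V_1\otimes\cdots\otimes\land
V_{i-1}$. Suppose that each $V_i$ is a dual space in a single bidegree of
positive height, and that each height occurs only finitely often. Then
$P$ contracts onto a locally finite complex $H$ with zero differential.
The part of $H$ in heights at most zero is $\Q\cdot1$, and $g(1)=1$.
\end{lemma}

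\begin{proof}
Transpose a weight-preserving contraction of $C(L)$ onto its homology.
This gives a contraction of $(P,\partial^\vee\otimes1)$ onto
$$H'=\Big(\bigoplus_{j\geq0}H_j(L)^\vee\Big)\otimes\land V_1\otimes\land
V_2\otimes\cdots.$$
By Proposition~\ref{prop:diagonal}, $H_j(L)^\vee$ has height $j(r-2)$,
and $r>2$. So $H'$ is locally finite, and its part in heights at most
zero is $\Q\cdot1$.

Extend the weight of $P_0$ multiplicatively to $P$ as follows. The image
$dV_i$ lies in finitely many summands; give $V_i$ a positive integer
weight larger than all of theirs. The contraction preserves weight,
whereas $\delta=d-\partial^\vee\otimes1$ strictly lowers it. Weights are
non-negative, so the perturbation lemma contracts $(P,d)$ onto $H'$ with
some differential. As $\delta(1)=0$, the new inclusion sends $1$ to $1$.
Hence $1\in H'$ is a cocycle. It is not a coboundary, because the
differential has positive height $r-1$. Finally, contract $H'$ onto its
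cohomology.
\end{proof}

For $P=P_0$, the complex $H'$ is concentrated in even degrees, and
$\theta$ vanishes on each $C_{2j,j}^\vee$. Therefore
\begin{equation}\label{eq:P0}
H(P_0)=\bigoplus_{j\geq0}H_j(L)^\vee,
\end{equation}
where the $j$th summand is represented by cocycles in $C_{2j,j}^\vee$. In
weights less than $m$ we have $d=\partial^\vee$, so in those weights the
product is the usual one.

We now specify which cohomology is to be kept. Call the bidegrees
$(2j,j)$ with $1\leq j\leq k$ \emph{diagonal}. Let $\Sigma_0$ be the set
of bidegrees whose reduced form $(n,j)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $n\leq2k$ and $j\geq n/2+k-2$;
\item[(b)] $n>2k$ and $j\geq k+1$.
\end{enumerate}
This set contains neither $0$ nor any diagonal bidegree. List the
bidegrees of type (b) as $\gamma_1,\gamma_2,\dots$, in increasing order
of $j$ and, for equal $j$, in increasing order of $n$. Put
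$$\Sigma_i=\Sigma_0\setminus\{\gamma_1,\dots,\gamma_i\},\qquad
c_i=\gamma_i-(1,1).$$
If $\gamma_i$ has reduced form $(n,j)$, then the height of $c_i$ is
$r(j-1)-(n-1)\geq r(j-3)$. These heights are positive and tend to
infinity. The following computation is the reason that the construction
converges.

\begin{lemma}\label{lem:drift}
If $\beta$ is diagonal or belongs to $\Sigma_0$, then
$c_i+\beta\in\Sigma_i$.
\end{lemma}

\begin{proof}
Let $(n,j)$ and $(n',j')$ be the reduced forms of $\gamma_i$ and $\beta$.
In every case $j'\geq\min(n'/2,\,k+1)$.

If $n+n'-1\leq p+1$, the reduced form of $c_i+\beta$ is
$(n+n'-1,\ j+j'-1)$. Its first coordinate exceeds $n$ and its second is
at least $j$. So it is of type (b) and comes after $\gamma_i$.

Otherwise the reduced form is $(n'',j'')=(n+n'-1-p,\ j+j'-3)$, and
$n''\leq n'$. If $n''\leq2k$, then $j''\geq j'+k-2\geq n''/2+k-2$, so it
is of type (a). If $n''>2k$, then $n'>2k$ and hence $j'\geq k+1\geq4$.
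Thus $j''>j$, and again we have a bidegree of type (b) that comes after
$\gamma_i$.
\end{proof}

\begin{proposition}\label{prop:gap}
There is an extension $P$ of $P_0$ as in Lemma~\ref{lem:contract} with
$$H(P)=\Q\cdot1\ \oplus\ \bigoplus_{j=1}^kH_j(L)^\vee\ \oplus\ R,$$
where the middle terms come from $P_0$, and $R$ is concentrated in
bidegrees of type \textup{(a)}.
\end{proposition}

\begin{proof}
We construct $P_0\subseteq P_1\subseteq\cdots$ so that $H(P_i)$ has the
displayed form with $R$ concentrated in $\Sigma_i$. For $i=0$ we use
\eqref{eq:P0}. Let $j>k$. If $2j\leq p+1$, then $(2j,j)$ is of type (b).
Otherwise its reduced form is $(n,\ n/2+t(r-2))$ for some $t\geq1$, and
this lies in $\Sigma_0$ since $r>k$.

Suppose $P_{i-1}$ has been constructed, and contract it onto its
cohomology $H=\Q\oplus\overline H$ by Lemma~\ref{lem:contract}. Let $V_i$
be a copy of the dual space $H^{\gamma_i}$, placed in bidegree $c_i$. Set
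$P_i=P_{i-1}\otimes\land V_i$, with differential given on $V_i$ by
$g\colon H^{\gamma_i}\to P_{i-1}$.

Filter $P_i/P_{i-1}$ by word length in $V_i$. The filtration is
increasing, bounded below and exhaustive, so its spectral sequence
converges. The first page is
$$\land^{\geq1}V_i\ \oplus\ (\overline H\otimes\land^{\geq1}V_i).$$
By repeated use of Lemma~\ref{lem:drift}, the second summand is
concentrated in $\Sigma_i$. For $l\geq2$, the first differential on
$\land^lV_i$ is the canonical map
$$\land^lV_i\longrightarrow V_i\otimes\land^{l-1}V_i\cong
H^{\gamma_i}\otimes\land^{l-1}V_i,$$
which is injective in characteristic zero. So, in bidegrees outside
$\Sigma_i$, all cohomology of $P_i/P_{i-1}$ is represented in $V_i$. The
connecting homomorphism takes $V_i$ isomorphically onto $H^{\gamma_i}$.

It follows that $H(P_{i-1})\to H(P_i)$ is surjective outside $\Sigma_i$
and zero in bidegree $\gamma_i$. It is also injective in each diagonal
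bidegree $(2j,j)$, since $(2j-1,j-1)$ is neither $c_i$ nor an element of
$\Sigma_0$. The unit survives by Lemma~\ref{lem:contract}. This completes
the induction. Take $P=\bigcup_iP_i$. Its cohomology is the direct limit
of the $H(P_i)$, and $\bigcap_i\Sigma_i$ consists of the bidegrees of
type (a).
\end{proof}

\section{Construction of the Evaluation Map}\label{sec:evaluation}

Fix $P$ as in Proposition~\ref{prop:gap}, with a contraction $(f,g,h)$
onto $H=H(P)$ for which $g(1)=1$. We apply homotopy transfer in the
following form. There are operations
$$\mu_l\colon H^{\otimes l}\to H\quad(l\geq2),\qquad
\text{of bidegree }(2-l,2-l),$$
that satisfy the $A_\infty$-relations, vanish on shuffle products, and
have $1$ as a strict unit \cite{CG}. There is also an
$A_\infty$-morphism $(f_l)_{l\geq1}$ from $P$ to $H$, with $f_1=f$ and
with $f_l$ of bidegree $(1-l,1-l)$ \cite{GLS}. Each $\mu_l$ and $f_l$ is a
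finite sum of composites of $f$, $g$, $h$ and the product. The assertions
about them are formal identities between such composites, so they hold in
$\cS$ just as they do for vector spaces.

Write
$$H=\Q\cdot1\oplus\bigoplus_{n,j}(sW_{n,j})^\vee,\qquad
W=\bigoplus_{n,j}W_{n,j},$$
where $(n,j)$ runs over the reduced forms that are diagonal or of type
(a), and $W_{n,j}$ has degree $n-1$. Thus $W$ is an ordinary graded vector
space, of countable dimension, in degrees $1,\dots,2k-1$.

The projection $H\to\Q$ need not respect the operations. It is a general
principle that the absence of an augmentation appears as curvature on the
Koszul dual side \cite{Po,HM}. In our case the curvature will be the
Gottlieb element.

\begin{proposition}\label{prop:curved}
There are derivations $D_t$ of $\LL(W)$ of degree $tp-1$, for $t\geq0$,
and elements $z_t\in\LL(W)$ of degree $tp-2$, for $t\geq1$, with the
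following properties.
\begin{enumerate}
\item For an even formal variable $e$, the series $D=\sum e^tD_t$ and
$Z=\sum e^tz_t$ satisfy $D^2=\ad Z$ and $DZ=0$.
\item $(\LL(W),D_0)$ is a minimal DG Lie algebra. It contains $M(k-1)$
as a DG Lie subalgebra, and $z_1\in M(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict $\mu_l$ to a tensor product of summands of $H$, other than
$\Q\cdot1$, with reduced bidegrees $(n_1,j_1),\dots,(n_l,j_l)$. If the
restriction is non-zero, it takes values in a single summand of $H$. Let
$(n,j)$ be the reduced bidegree of that summand, except that we use
$(0,0)$ for $\Q\cdot1$. There is a unique integer $t$ with
\begin{equation}\label{eq:t}
\sum_i(n_i-1)=n-2+tp,\qquad \sum_i(j_i-1)=j-2+2t.
\end{equation}
We have $n_i\geq2$, $j_i\geq1$ and $n<p$. Hence $t\geq0$, and $t\geq1$ if
$n=0$. Moreover, for fixed $(n,j)$ and $t$, only finitely many sequences
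of input bidegrees satisfy \eqref{eq:t}.

Each of these restrictions is a transpose. Summing the corresponding
linear maps for a fixed $t$, with the signs of the cobar construction, we
therefore obtain a map $D_t\colon W\to T^{\geq2}(W)$ into the ordinary,
uncompleted tensor algebra. The components with values in $\Q\cdot1$
give in the same way an element $z_t\in T^{\geq2}(W)$. Their degrees are
read from \eqref{eq:t}. Because the $\mu_l$ vanish on shuffles, the
tensors $D_tw$ and $z_t$ are primitive, and so lie in $\LL(W)$.

Adjoin a generator $u$ of degree $-1$, dual to the unit. Since the unit is
strict, the full cobar derivation of $T(W\oplus\Q u)[[e]]$ is
$$\Delta u=Z-u^2,\qquad \Delta w=Dw-[u,w]\quad(w\in W).$$
The integer $t$ is additive under composition of operations, so the
$A_\infty$-relations say that $\Delta^2=0$. On $T(W)[[e]]$ we have
$D=\Delta+\ad u$. Hence
$$D^2=\ad(\Delta u+u^2)=\ad Z,\qquad
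DZ=\Delta(u^2)+[u,Z]=[Z,u]+[u,Z]=0.$$
This proves (1). Its constant term gives $D_0^2=0$.

For (2), recall that $W_{2j,j}=s^{-1}H_j(L)$ for $j\leq k$, and that every
bidegree of type (a) has second coordinate at least $k-1$. Consider
\eqref{eq:t} with $t=0$ and with output $(2j,j)$, where $j\leq k-1$. The
second equation gives $j_i\leq k-2$, so all inputs are diagonal. The two
equations together then force $l=2$. Thus $D_0$ is given on these
generators by the transpose of the cohomology product, which is the
coproduct of $H_*(L)$. They therefore generate a copy of $M(k-1)$.
Finally, for output $(0,0)$ and $t=1$, the second equation forces every
$j_i$ to be $1$. So $z_1\in\LL(W_{2,1})=M(1)$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
We have $\rho(z_1)=\pm z$, and the cycle $z_1$ is not a boundary in
$(\LL(W),D_0)$.
\end{proposition}

\begin{proof}
For an object $A=\bigoplus V_i^\vee$ of $\cS$, put
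$A\langle\fa\rangle=\bigoplus\Hom(V_i,\fa)$. We grade this space by giving
the elements of $\fa$ of degree $w$ the bidegree $(-w,0)$. Using the
product of $\fa$, multilinear operations in $\cS$ induce multilinear
operations on these spaces by convolution. So $P\langle\fa\rangle$ is an
ordinary DG algebra, $H\langle\fa\rangle$ is an $A_\infty$-algebra, and
the $f_l$ give an $A_\infty$-morphism between them. All operations with
more than $m$ arguments vanish, as $\fa^{m+1}=0$.

Let $\tau\in P_0\langle\fa\rangle$ be the canonical twisting cochain
$C(L)\to sL\to\fa$. It has bidegree $(1,1)$ and satisfies
$\partial^\vee\tau+\tau^2=0$. The element $\theta\tau$ is non-zero only on
$C_{0,0}$, where it takes the value $\pm z$. Therefore
$$d\tau+\tau^2=\pm1\otimes z .$$
Put $\tau'=\sum_lf_l(\tau,\dots,\tau)$. The equations of an
$A_\infty$-morphism give, with the usual signs,
$$\sum_l\mu_l(\tau',\dots,\tau')
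=\sum f_l(\tau,\dots,\tau,\ d\tau+\tau^2,\ \tau,\dots,\tau).$$
Since $z\fa=\fa z=0$, only the term with $l=1$ survives on the right. As
$f(1)=1$, we obtain
\begin{equation}\label{eq:MC}
\sum_l\mu_l(\tau',\dots,\tau')=\pm1\otimes z.
\end{equation}

The component of $\tau'$ with values in degree $w$ of $\fa$ involves the
part of $H$ in bidegree $(w+1,1)$. For $1\leq w\leq m$, that part is zero
unless $w=1$. The component with $w=1$ comes from $f_1$ alone, and up to
sign it is the identification $W_{2,1}=L_1$. Hence $\tau'$ defines a map
of graded Lie algebras $\varphi\colon\LL(W)\to L$ that is $\pm\rho$ on
$W_{2,1}$ and zero on the other generators.

By the definition of $D_t$ and $z_t$, equation \eqref{eq:MC} says that
$\sum_t\varphi D_t=0$ on $W$ and that $\sum_t\varphi(z_t)=\pm z$.
Separating degrees gives $\varphi D_0=0$ and $\varphi(z_1)=\pm z$. Both
assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
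Let $\LL(x_1,x_2,\dots)$ be free on generators $x_t$ of degree $tp-1$,
and let $x_t$ act on $\LL(W)$ by $D_t$. Form the semidirect product
$$F=\LL(W)\rtimes\LL(x_1,x_2,\dots).$$
Write $x=\sum_{t\geq1}e^tx_t$ and $D'=D-D_0$. Define $d$ by
$$d|_{\LL(W)}=D_0,\qquad dx=Z-\tfrac12[x,x].$$
This extends to a derivation of $F$ provided that it respects the
relations $[x,y]=D'y$ for $y\in\LL(W)$. The condition is
$$[Z,y]-D'D'y-D'D_0y=D_0D'y,$$
which is the identity $D^2=\ad Z$. Also
$d^2x=D_0Z+[x,Z]=DZ=0$. We thus have a short exact sequence of DG Lie
algebras
$$0\to(\LL(W),D_0)\to F\to\LL(x_1,x_2,\dots)\to0.$$
In the quotient, $dx_t=-\frac12\sum_{a+b=t}[x_a,x_b]$. This is the
Quillen model of $K(\Q,p)$. The connecting homomorphism sends $[x_1]$ to
$[z_1]$, which is non-zero by Proposition~\ref{prop:nonzero}.

Realize the sequence as a fibration $X'\to E\to K(\Q,q+1)$ of simply
connected rational spaces. The reduced homology of $X'$ is $sW$. It has
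countable dimension and vanishes above degree $2k\leq N+4$. The composite
$$\LL_Y\xrightarrow{\ \psi\ }M(k-1)\subseteq\LL(W)$$
gives a map $Y\to X'$. By Propositions~\ref{prop:detect}
and~\ref{prop:nonzero}, it sends $\alpha$ to $\pm[z_1]$, and we adjust the
sign by an automorphism of the base.

Finally, use the rational relative Hurewicz theorem, degree by degree, to
attach to $Y$ one cell for each element of a basis of $H_*(X',Y;\Q)$. The
result is a complex $X\supseteq Y$ with a rational equivalence $X\to X'$.
There are countably many new cells, of dimensions between $2$ and $N+4$.
Since a connecting map factors through the evaluation map, $\alpha$ is a
non-zero element of $G_q(X_\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
For $q=3$ or $5$, take $X=S^q$. For $q\geq7$, apply
Theorem~\ref{thm:main} to $Y=S^2\vee S^2$. Its rational homotopy Lie
algebra is free on two generators of degree one, and so is non-zero in
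every positive degree. For the integral statement, take $X_\Q$ itself.
The cellular construction of the rationalization \cite[\S9]{FHT} raises
dimension by one, and $G_q(X_\Q)$ contains the image of $\pi_q(K(\Q,q))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $X$ as in Theorem~\ref{thm:main}, and a map $S^q\times X\to X_\Q$
that restricts to $\alpha$ and to the rationalization. Every finite
subcomplex of $X$ that contains $Y$ is simply connected. With the
cellular construction, $X_\Q$ is the union of the rationalizations of
these subcomplexes. Given $Y_i$, compactness provides one of them,
$Y_{i+1}\supseteq Y_i$, whose rationalization contains the image of
$S^q\times Y_i$.
\end{proof}

\section{Gottlieb Groups below Dimension Six}\label{sec:low}

We now release the notation fixed in Section~\ref{sec:Lie}. The proof of
Theorem~\ref{thm:five} also inverts an Euler class. The difference is
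that we can first pass to a finitely generated Lie subalgebra. The
periodic cohomology is then finite-dimensional in each bidegree, and this
produces a square root of the Euler class on one of its factors. The way
in which we lift that root is in the spirit of Mathew's work on
idempotents and residue fields of noetherian rational $E_\infty$-rings
\cite{Ma}.

\begin{proposition}\label{prop:two}
Let $\fg$ be a positively graded Lie algebra, generated in degrees at
most $b$, such that the trivial $U\fg$-module has a free resolution of
length at most two. Then a non-zero central element of even degree in
$\fg$ has degree at most $2b$.
\end{proposition}

\begin{proof}
Suppose that $z\neq0$ is central, of even degree $|z|>2b$. By the
Poincar\'e--Birkhoff--Witt theorem, the hypothesis on resolutions passes
to subalgebras. So we may assume that $\fg$ is finitely generated, still
in degrees at most $b$. We also extend scalars to $\C$.

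For a graded subalgebra $\fh$ containing $z$, let $B_\fh$ be the
Chevalley--Eilenberg cochain algebra of $\fh/\C z$. It is bigraded by
length and by weight, the weight being the grading that comes from $\fg$.
Let $e$ be the cocycle of the central extension, of length $2$ and weight
$|z|$. Since $\fh$ has no cohomology in lengths above two, the Gysin
sequence shows that
\begin{equation}\label{eq:Gysin}
e\colon H^j(\fh/\C z)\to H^{j+2}(\fh/\C z)
\end{equation}
is surjective for $j\geq1$ and injective for $j\geq2$. Write
$T(B)=H(B)[e^{-1}]$. Then $T(B_\fh)$ is finite-dimensional in each
bidegree. As $z\in[\fg,\fg]$, the extension for $\fg$ does not split, so
$[e]\neq0$ and $T(B_\fg)\neq0$.

\emph{Step 1: there is a homogeneous odd element $x$ such that $[x,x]$ is
a non-zero multiple of $z$.} Let $R\subseteq B_\fg$ be the cochain
algebra of $\fg/(\C z+\fg_{>|z|})$. It is finitely generated and contains
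$e$. Modulo its odd generators $y_i$, it is the ring of polynomial
functions of an odd, possibly inhomogeneous, element $x\in\fg_{<|z|}$.
Up to non-zero constants, $e$ becomes the $z$-coordinate of $[x,x]$, and
the $dy_i$ become the other coordinates of $[x,x]$ in degrees at most
$|z|$.

Suppose that $e$ vanished at all common zeros of the $dy_i$. By the
Nullstellensatz there would be an element $y=\sum a_iy_i$ of $R[e^{-1}]$
with $dy\equiv1$ modulo the $y_i$. Then $dy$ would be invertible, and
$1=d(y\,(dy)^{-1})$. This contradicts $T(B_\fg)\neq0$. So for some odd
$x$, the lowest non-zero component of $[x,x]$ is a multiple of $z$. The
lowest component $x_0$ of $x$ satisfies $[x_0,x_0]\neq0$, since otherwise
it would span a subalgebra with cohomology in every length. We replace
$x$ by $x_0$.

\emph{Step 2: roots.} If $x\in\fh$, restriction to the line spanned by
$x$ in $\fh/\C z$ gives a map $\varepsilon\colon B_\fh\to\C[\xi]$, with
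$\varepsilon(e)$ a non-zero multiple of $\xi^2$. Let $B$ be a bigraded
quotient of $B_\fh$ through which $\varepsilon$ factors. Call $u\in T(B)$
a \emph{root} if it has length one and weight $|x|$, and
$\varepsilon(u)\neq0$.

Suppose that $T(B)$ is finite-dimensional in each bidegree and has a root
$u$. Scale $u$ so that $a=u^2/e$ has $\varepsilon(a)=1$. The algebra
$\C[a]$ is finite-dimensional. Multiply $u$ by an element of $\C[a]$ that
is an inverse square root of $a$ in the local factor at $1$, and is zero
in the other factors. We obtain a root with $u^3=eu$. For this root,
$(3u^2-e)(3u^2-2e)=2e^2$, so $3u^2-e$ is a unit. Differentiating
$u^3=eu$ shows that $u$ is killed by every derivation of $T(B)$, with
values in any module, that kills $e$.

Now let $B'\to B$ be a surjection of such quotients whose kernel has
square zero. Its connecting homomorphism is a derivation that kills $e$.
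Hence the root just found lifts to a root of $T(B')$.

\emph{Step 3: $T(B_\fg)$ has a root.} For $\fh=\fg_{\geq|x|}$, any linear
form on $\fg_{|x|}$ that is non-zero on $x$ gives a root. We pass from
this ideal to $\fg$ through finitely many graded ideals, adding one
dimension at a time. Let $\fh'\subset\fh$ be one such step, and suppose
that $T(B_{\fh'})$ has a root. Put $B=B_\fh$. Then $B_{\fh'}=B/(v)$,
where $v$ is a generator that is a cocycle of weight less than $|x|$.

For $i\geq1$, the kernel of $B/(v^{i+1})\to B/(v^i)$ has square zero, and
as a complex it is either zero or a shift of $B/(v)$. By induction and
Step~2, each $T(B/(v^i))$ is finite-dimensional in each bidegree and has a
root. If $v$ is odd, then $B=B/(v^2)$ and we are done.

Let $v$ be even. For large $i$, the class $v^{2i}e^{1-i}$ has length two
and negative weight, so it vanishes by \eqref{eq:Gysin}. Choose $l$ with
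$v^l=0$ in $T(B)$. The inclusion $v^{2l}B\to v^lB$ is isomorphic to
multiplication by $v^l$ on $B$, so it is zero after applying $T$. By
naturality of connecting homomorphisms, the image in $T(B/(v^l))$ of a
root of $T(B/(v^{2l}))$ lifts to $T(B)$. This completes Step~3.

By \eqref{eq:Gysin}, the part of $T(B_\fg)$ of length one is a quotient
of $H^1(\fg/\C z)$, whose weights are at most $b$. Hence
$|z|=2|x|\leq2b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The generators of the minimal model have degrees at most $N-1$. If
$N\leq5$, we may take for $W_0$ those of degrees $1$ and $2$, and for
$W_1$ those of degrees $3$ and $4$. In general, we arrange that $d$ is
injective on $W_1$ by moving its kernel into $W_0$.

The even Gottlieb groups vanish by the theorem of F\'elix and Halperin. It
is therefore enough to show that a non-zero central element $z$ of even
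degree in $H(\LL(W_0\oplus W_1))$ has $|z|\leq2N-2$. Put
$\fg=\LL(W_0)/(dW_1)$. By Lemma~\ref{lem:kernel}, this homology is
$\fg\oplus\LL(K)$, where $K\subseteq U\fg\otimes W_1$ has lower degree
one. We may assume that $z$ is homogeneous for the lower grading. Note
that, by the Poincar\'e--Birkhoff--Witt theorem, no non-zero even element
of $\fg$ is a zero divisor in $U\fg$.

If $z\in\fg$, then $zK=0$, and so $K=0$. The exact sequence of
Lemma~\ref{lem:kernel} is then a free resolution of length at most two,
and Proposition~\ref{prop:two} applies with $b=N-1$.

Otherwise $z$ is central in the free Lie algebra $\LL(K)$, so
$\dim K=1$. Then $U\fg$ has a non-zero element that is annihilated by
$\fg$. This forces $\fg$ to be finite-dimensional and concentrated in odd
degrees. Thus $U\fg$ is an exterior algebra on $n=\dim W_0\geq1$
generators. Counting dimensions in the exact sequence gives
$2=2^n(\dim W_1-n+1)$. Hence $W_0$ and $W_1$ are spanned by single
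elements $x$ and $w$, with $dw$ a non-zero multiple of $[x,x]$. Both have
odd degree, so $K=\Q\,(x\otimes w)$ has even degree and $\LL(K)=K$. We
conclude that $|z|=|x|+|w|\leq2N-2$.
\end{proof}

\section{Conclusion: Some Open Problems}\label{sec:problems}

Infinitely many cells enter our construction in two places. The index sets
in Section~\ref{sec:Lie} are infinite, so that all the homology of $L$ is
diagonal, and the process in Section~\ref{sec:periodic} has infinitely
many steps. We do not know how to avoid either.
Theorem~\ref{thm:five} identifies the first dimension in which
Conjecture~\ref{conj} could fail.

\begin{problem}
Is there a simply connected finite complex $X$ of dimension six with
$G_q(X_\Q)\neq0$ for some $q\geq13$?
\end{problem}

The universal cover of a finite complex is finite-dimensional, but may be
of infinite type. This suggests an intermediate question.

\begin{problem}
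Can finite complexes of a fixed dimension, with arbitrary fundamental
groups, have Gottlieb elements of infinite order in arbitrarily high
degrees?
\end{problem}

A product of the complexes of Corollary~\ref{cor:six} has $s$ independent
rational Gottlieb elements, of any prescribed odd degrees greater than
one, and has dimension at most $6s$. The bound on rank by category shows
that the dimension must be at least $2s$.

\begin{problem}
What is the least dimension in which simply connected complexes can have
$s$ independent rational Gottlieb elements, all of arbitrarily high degree?
\end{problem}

Our last question is whether the phenomenon can occur without higher
Whitehead products. Proposition~\ref{prop:two} excludes this in global
dimension two.

\begin{problem}
Can graded Lie algebras of a fixed finite global dimension, with homology
in a fixed finite range of degrees, have central elements of arbitrarily
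high degree?
\end{problem}

\end{document}
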